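\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Jac}{\operatorname{Jac}_{\R}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\ddc}{dd^c}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[H\"older regularity above the second dynamical degree]
{H\"older regularity on large sets above the second largest
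dynamical degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a dominant meromorphic self-map of a compact K\"ahler
manifold and let $\Lambda$ be its second largest dynamical degree.
Consider an ergodic measure of entropy greater than $\log\Lambda$
which integrates the logarithm of the distance to the singular set of
$f$. We show that its restrictions to suitable compact sets of almost
full measure have H\"older continuous super-potentials. This extends
a theorem of Bianchi and He to measures of saddle type in every
dimension. It also improves their H\"older exponent to one which is
optimal for the equilibrium measure of every endomorphism of $\PP^k$.
When the topological degree is dominant, we bound the entropy of
pluripolar sets with no expansion or integrability assumption.
\end{abstract}

\maketitle

\section{Introduction}
Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension
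$k\ge1$, with $\int_X\omega^k=1$, and let $f\colon X\dashrightarrow X$
be a dominant meromorphic map with indeterminacy set $I$. Its
dynamical degrees
$d_q:=\lim_n(\int_X(f^n)^*\omega^q\wedge\omega^{k-q})^{1/n}$,
$0\le q\le k$, form a log-concave sequence, and the entropy of $f$ is
at most $\log\max_qd_q$; see \cite{Gro03,DS04}. Throughout the paper,
$f$ is \emph{cohomologically hyperbolic}: one degree $d_p$ is strictly
larger than all the others. Then $p\ge1$, and the degrees increase up
to $d_p$ and decrease afterwards. We set
$$
 \Lambda:=\max_{q\ne p}d_q .
$$

Measures of maximal entropy are often regular from the point of view
of pluripotential theory, because they are intersections of Green
currents; see for instance \cite{DS10,dTV10}. Bianchi and He
\cite{BH26} recently found that part of this regularity is forced by
entropy alone. If $f$ is holomorphic and $p=k$, they show that an
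ergodic measure of entropy greater than $\log d_{k-1}$ has a H\"older
continuous super-potential once a set of small measure is removed.
Their proof relies on contracting inverse branches, hence on the
positivity of all Lyapunov exponents.

Less is known when $p<k$. Under an integrability condition, measures
of entropy greater than $\log\Lambda$ are of saddle type, by a theorem
of de Th\'elin \cite{dT08}. The supports of measures of large entropy
are studied in \cite{BBR26,Boy26}. For automorphisms of surfaces,
ergodic measures of positive entropy do not charge pluripolar sets
\cite[Theorem 5.1]{BH26}. That argument gives no modulus of continuity
and is specific to dimension two; see \cite[Remark 5.2]{BH26}. In this
paper we prove H\"older regularity on large sets for all $k$ and $p$.

\subsection{H\"older regularity for expanding and saddle measures}
We write $\PSH(X,\omega)$ for the set of $\omega$-plurisubharmonic
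functions and $\|\cdot\|_q$ for the norm of $L^q(\omega^k)$. A
probability measure $\mu$ is \emph{invariant} if $\mu(I)=0$ and
$f_*\mu=\mu$. The \emph{singular set} $Y$ is $I$ if $p=k$, and the
union of $I$ and the critical set if $p<k$. We consider the condition
\begin{equation}\label{eq:adapted}
 \log\dist(\cdot,Y)\in L^1(\mu),
\end{equation}
which is the usual one in the ergodic theory of meromorphic maps
\cite{dT08,LZ26}. It is void when $Y=\varnothing$, as for
automorphisms and for holomorphic maps with $p=k$. Under
\eqref{eq:adapted}, let $L^+$ be the sum of the positive Lyapunov
exponents of an ergodic measure $\mu$, counted with complex
multiplicity. If $p<k$, let $-L^-$ be the sum of the negative ones.

\begin{theorem}\label{thm:main}
Let $f$ be a cohomologically hyperbolic dominant meromorphic self-map
of $X$. Let $\mu$ be an ergodic invariant probability measure
satisfying \eqref{eq:adapted}, with entropy $h>\log\Lambda$. Define
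$\beta_\mu$ by
\begin{equation}\label{eq:beta}
 \frac1{\beta_\mu}:=1+\frac{2L^+-h}{h-\log d_{p-1}}
 +\frac{2L^-+\log d_k-h}{h-\log d_{p+1}},
\end{equation}
where the last term is omitted if $p=k$. Then $0<\beta_\mu\le1$. For
all $0<\beta<\beta_\mu$ and $0<\theta<1$, there are a compact set $E$
with $\mu(E)>1-\theta$ and a constant $C$ such that all
quasi-plurisubharmonic functions are integrable for
$\eta:=\one_E\mu$, and
\begin{equation}\label{eq:holder}
 \int_X|u-u'|\,d\eta\le C\max\{\|u-u'\|_1,\|u-u'\|_1^\beta\}
 \qquad\text{for all }u,u'\in\PSH(X,\omega).
\end{equation}
\end{theorem}

Estimate \eqref{eq:holder} says that $\eta$ has a H\"older continuous
super-potential. By \cite{DN14}, such a measure is moderate and is a
multiple of $(\omega+\ddc\varphi)^k$ for a H\"older continuous
$\varphi\in\PSH(X,\omega)$. Moreover, every pluripolar set lies in the
pole set of some $u\in\PSH(X,\omega)$ \cite[Theorem 7.2]{GZ05}.
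Letting $\theta\to0$, we obtain the following.

\begin{corollary}\label{cor:auto}
A measure $\mu$ as in Theorem \ref{thm:main} does not charge
pluripolar sets. This conclusion and Theorem \ref{thm:main} apply to
all ergodic measures of entropy greater than $\log\Lambda$ for
\begin{enumerate}
\item cohomologically hyperbolic automorphisms of compact K\"ahler
manifolds of any dimension;
\item H\'enon--Sibony automorphisms of $\C^k$, if the measure has
compact support in $\C^k$.
\end{enumerate}
\end{corollary}

In (ii), we take $X=\PP^k$, and $Y$ lies in the hyperplane at infinity.

For an endomorphism $f$ of $\PP^k$ of algebraic degree $d\ge2$, set
$a:=h-(k-1)\log d$. The range of exponents in
\cite[Theorem 1.1 and Remark 4.1]{BH26} is
$\beta<a/(a+\log\|\Jac f\|_\infty)$. Theorem \ref{thm:main} gives
$\beta<a/(a+2L^+-h)$. This range is always strictly larger, since all
exponents are positive and so $2L^+\le\log\|\Jac f\|_\infty$. It
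cannot be enlarged further, apart from its endpoint.

\begin{proposition}\label{prop:sharp}
Let $\mu$ be the equilibrium measure of a holomorphic endomorphism of
$\PP^k$ of algebraic degree $d\ge2$. If $\mu(E)>0$ and $\one_E\mu$
satisfies \eqref{eq:holder} with $0<\beta\le1$, then
$$
 \beta\le\beta_\mu=\frac{\log d}{2L^+-(k-1)\log d}.
$$
\end{proposition}

The threshold $\log\Lambda$ is also optimal; see Section
\ref{subsec:sharp}. In general one cannot take $E=X$, by
\cite[Proposition 4.3]{BH26}.

\subsection{Entropy of pluripolar sets}
When $p=k$, the method gives two further results. The first one removes
the uniform expansion hypothesis from \cite[Theorem 1.4]{BH26}. We
denote by $h_{\mathrm B}(f,P)$ the Bowen entropy of an arbitrary set
$P\subset X$; see \cite{FH12}.

\begin{theorem}\label{thm:bowen}
If $f$ is holomorphic and $d_k>d_{k-1}$, then
$h_{\mathrm B}(f,P)\le\log d_{k-1}$ for every pluripolar set
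$P\subset X$.
\end{theorem}

De Th\'elin and Vigny asked in \cite[Section 2]{dTV15} whether a
pluripolar set can carry a measure of large entropy. For holomorphic
maps, the negative answer is due to \cite{BH26}. The second result
extends it to meromorphic maps without assuming \eqref{eq:adapted},
so that Pesin theory need not be available.

\begin{theorem}\label{thm:mero}
If $f$ is meromorphic and $d_k>d_{k-1}$, then no ergodic invariant
probability measure of entropy greater than $\log d_{k-1}$ charges a
pluripolar set.
\end{theorem}

No H\"older estimate is claimed in Theorem \ref{thm:mero}. We also do
not treat the polynomial-like and horizontal-like maps considered in
\cite{BH26}.

\subsection{Proof strategy}
From \cite{BH26} we take the principle of playing the decay of the
measure of Bowen balls against the growth of the mass of a positive
closed $(1,1)$-current. We implement it differently, with two
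ingredients.

The first replaces the regularization along contracting branches. As
in Gromov's entropy bound \cite{Gro03}, we view a Bowen ball as a
complex submanifold of a product of balls. It is a minimal
submanifold, so the Michael--Simon inequality \cite{MS73} holds on it
with a constant independent of the length of the orbit. We run De
Giorgi's iteration \cite{DG57}, lengthening the orbit at each step.
This bounds the value of a function at a point by its Dirichlet
energies on the Bowen balls around that point (Theorem
\ref{thm:criterion}). No hyperbolicity is used. The natural test
functions are those of the complex Sobolev space of Dinh and Sibony
\cite{DS06}, whose relation to H\"older regularity was established in
\cite{DKN22}.

When $p<k$, the Bowen balls must be two-sided, and each energy mixes
past and future metrics. The second ingredient separates them. On a
one-sided Bowen ball, the Bowen metric is bounded by a global form
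cohomologous to $\omega$, up to a small exponential factor (Lemma
\ref{lem:localization}). This is a pluripotential counterpart of
Yomdin's local volume estimate \cite{Yom87}. In each mixed term we
freeze either the past or the future in this way, and compute the rest
in cohomology. Only degrees different from $d_p$ then appear.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains the preparatory lemmas and Section
\ref{sec:criterion} the pointwise criterion. Theorems \ref{thm:main}
and \ref{thm:bowen} and Proposition \ref{prop:sharp} are proved in
Section \ref{sec:applications}, and Theorem \ref{thm:mero} in Section
\ref{sec:mero}.

\section{Preliminaries}\label{sec:prelim}
The letter $C$ stands for constants that do not depend on the test
functions or on the length of the orbits. In factors such as
$e^{c\eps n}$, the constant $c$ depends only on $k$. Both may vary
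from one line to the next.

Using a finite atlas, we fix for each $x\in X$ a chart $\zeta_x$ from
a neighbourhood of $x$ onto the unit ball of $\C^k$ such that
$\zeta_x(x)=0$ and, uniformly in $x$,
$$
 C^{-1}|\zeta_x|\le\dist(x,\cdot)\le|\zeta_x|
 \qquad\text{and}\qquad
 C^{-1}\omega\le\ddc|\zeta_x|^2\le C\omega .
$$
We also fix $r_*>0$ such that $\omega$ has a smooth potential with
values in $[0,1]$ on each ball of radius $r_*$. Let $X_n$ be the
Zariski open set of points $y$ with $y,\dots,f^{n-1}(y)\notin I$. For
$x\in X_n$, set
$$
 B_n(x,r):=\{y\in X_n:\dist(f^ix,f^iy)<r\text{ for }0\le i\le n\},
 \qquad \omega_n:=\sum_{i=0}^n(f^i)^*\omega .
$$
Integrals of pulled-back smooth forms are taken over the Zariski open
set where the maps involved are holomorphic.

\subsection{Potential-theoretic estimates}
The mass of a positive closed $(q,q)$-current is
$\|S\|:=\int S\wedge\omega^{k-q}$. A \emph{test pair} $(v,T)$ consists
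of a smooth real function $v$ and a smooth closed $(1,1)$-form $T$ on
$X$ such that $dv\wedge d^cv\le T$.

\begin{lemma}\label{lem:test}
Let $\eta$ be a finite positive measure on $X$ and let $a,b>0$.
Consider the inequality
\begin{equation}\label{eq:test}
 \int v^2\,d\eta\le C\bigl(e^{bN}\|v\|_2^2+e^{-aN}\|T\|\bigr)
 \qquad\text{for all test pairs }(v,T).
\end{equation}
\begin{enumerate}
\item If \eqref{eq:test} holds for $N=0$, then $\eta$ does not charge
pluripolar sets.
\item If it holds for all integers $N\ge0$, then $\eta$ integrates all
quasi-plurisubharmonic functions and satisfies \eqref{eq:holder} for
every $0<\beta<\gamma:=a/(a+b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth function $\xi\colon\R\to[0,1]$ equal to $0$ on $[-1,1]$
and to $1$ outside $(-2,2)$. Choose $H$ with $H''=(\xi')^2$, so that
$C_0:=\sup|H'|$ is finite. Let $u,u'\in\PSH(X,\omega)$ be smooth, and
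put $w:=u-u'$ and $t:=\|w\|_1$. For $s>0$, set
$$
 v_s:=\sqrt s\,\xi(w/s),\qquad
 T_s:=\ddc\bigl(sH(w/s)\bigr)+C_0(2\omega+\ddc u+\ddc u').
$$
We have $\ddc(sH(w/s))=dv_s\wedge d^cv_s+H'(w/s)\,\ddc w$. Hence
$(v_s,T_s)$ is a test pair, with $\|T_s\|=2C_0$. Moreover,
\begin{equation}\label{eq:levels}
 s\,\eta\{|w|\ge2s\}\le\int v_s^2\,d\eta
 \qquad\text{and}\qquad
 \|v_s\|_2^2\le s\vol\{|w|>s\}\le\min\{s,\ t,\ \|w\|_2^2/s\}.
\end{equation}
Recall that each element of $\PSH(X,\omega)$ is a decreasing limit of
smooth ones \cite{BKo07}.

For (i), take $u'=0$. We get $\eta\{u<-2s\}\le C(1+\|u\|_1)/s$. This
passes to decreasing limits, so $\eta\{u=-\infty\}=0$ for all
$u\in\PSH(X,\omega)$.

For (ii), suppose first that $0<t\le1$. The functions of
$\PSH(X,\omega)$ with zero mean are bounded in $L^2$, so
$\|w\|_2\le C$. Optimizing in $N$ in \eqref{eq:test} gives
$\int v_s^2\,d\eta\le C\|v_s\|_2^{2\gamma}$. By \eqref{eq:levels},
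$$
 \int|w|\,d\eta=2\int_0^\infty\eta\{|w|\ge2s\}\,ds
 \le C\int_0^\infty\min\{s,t,1/s\}^\gamma\,\frac{ds}s
 \le Ct^\gamma(1+|\log t|)\le Ct^\beta .
$$
If $t>1$, we apply this to $u/t$ and $u'/t$. Thus \eqref{eq:holder}
holds for smooth functions. Taking $u'=0$ and decreasing limits gives
integrability, and dominated convergence then gives \eqref{eq:holder}
in general.
\end{proof}

The next estimate is essentially contained in \cite{DS04,dT08}.

\begin{lemma}\label{lem:mixed}
For each $\eps>0$ there is $C$ such that, for all smooth closed
semi-positive $(1,1)$-forms $\alpha_1,\dots,\alpha_k$ and all integers
$0=t_0\le t_1\le\dots\le t_k$,
$$
 \int_X(f^{t_1})^*\alpha_1\wedge\dots\wedge(f^{t_k})^*\alpha_k
 \le Ce^{\eps t_k}\prod_{s=1}^k d_{k-s+1}^{\,t_s-t_{s-1}}\|\alpha_s\| .
$$
\end{lemma}

\begin{proof}
Let $S$ be a positive closed $(q,q)$-current. By
\cite[Corollary 1.2]{DS04}, it is bounded above by a limit of smooth
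positive closed forms of mass at most $C\|S\|$. Each of them is
cohomologous to a smooth closed form bounded by $C\|S\|\omega^q$. Let
$(f^t)^\bullet S$ be the pull-back of $S$ on the set where $f^t$ is a
local biholomorphism, extended by zero. It is positive and closed
\cite[Corollary 1.3]{DS04}. The mass of the pull-back of a smooth
closed form is computed in cohomology, so
$$
 \|(f^t)^\bullet S\|\le C\|(f^t)^*\omega^q\|\,\|S\|
 \le Ce^{\eps t}d_q^t\|S\| .
$$
Cohomology also gives $\|\alpha_s\wedge S\|\le C\|\alpha_s\|\|S\|$.
Apply these bounds to $S_{k+1}:=1$ and
$S_s:=(f^{t_s-t_{s-1}})^\bullet(\alpha_s\wedge S_{s+1})$. The measure
$S_1$ agrees with the integrand on a dense Zariski open set.
\end{proof}

We now show that a bounded local potential can be extended to $X$ from
a smaller ball, with an arbitrarily small loss and with a bound that
allows iteration.

\begin{lemma}\label{lem:extension}
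There is $\sigma_*>0$ with the following property. For each $\eps>0$
there are $M,\kappa\ge1$ such that, for all $x\in X$, all
$0<\sigma\le\sigma_*$ and every smooth plurisubharmonic function
$\psi\colon B(x,\sigma)\to[0,M+1]$, some smooth
$\phi\in\PSH(X,\omega)$ satisfies
$$
 -M\le\phi\le0\quad\text{on }X
 \qquad\text{and}\qquad
 \ddc\phi=e^{-\eps}\ddc\psi\quad\text{on }B(x,\sigma^\kappa).
$$
\end{lemma}

\begin{proof}
Cutting off $\log|\zeta_x|$ gives a function $G_x\le0$, smooth on
$X\setminus\{x\}$, such that $\ddc G_x\ge-C_1\omega$ and
$|G_x-\log\dist(x,\cdot)|\le C_1$. Here $C_1\ge1$ is independent of
$x$. Set $\sigma_*:=e^{-4C_1}$, choose $M$ with
$e^{-\eps}(M+1)+3\le M$, and let $\kappa:=M+2$.

The function $G:=G_x/|\log\sigma|$ is $\omega$-plurisubharmonic. It
satisfies $G\ge-2$ outside $B(x,\sigma/2)$ and $G\le-M-1$ on
$B(x,\sigma^\kappa)$. The function $\psi':=e^{-\eps}(\psi-M-1)-3$
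takes values in $[-M,-3]$. Let $\widetilde{\max}$ be a regularized
maximum which lies between $\max$ and $\max+1$, and equals $\max$ when
its arguments differ by at least $1$. Define
$\phi:=\widetilde{\max}(G,\psi')$ on $B(x,\sigma)$ and $\phi:=G$
outside $B(x,\sigma/2)$. The two definitions agree on the overlap, we
have $-M\le\phi\le0$, and $\phi=\psi'$ on $B(x,\sigma^\kappa)$.
\end{proof}

\subsection{Orbit segments and localization}\label{subsec:orbits}
Let $\widehat X$ be the space of orbits $\hat x=(x_i)_{i\in\Z}$ in
$X\setminus Y$, and let $\hat f$ be the shift. Put
$\delta:=\min\{1,\dist(\cdot,Y)\}$, with $\delta\equiv1$ if
$Y=\varnothing$. By \L ojasiewicz's inequality, the first two
derivatives of $f$ are bounded by a constant times a negative power of
$\delta$. If $p<k$, the same holds for $(Df)^{-1}$; see
\cite{DD04,dT08} or \cite[Appendix]{LZ26}. By the inverse function
theorem, we can therefore fix $0<c_0\le\sigma_*$ and $K_0\ge1$ such
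that the radii
$$
 \sigma_i=\sigma_i(\hat x):=c_0\bigl(\delta(x_{i-1})\delta(x_i)\bigr)^{K_0}
$$
have the following properties, for all $\hat x\in\widehat X$ and
$i\in\Z$.
\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=3em]
\item The ball $B(x_i,\sigma_i)$ does not meet $Y$. The map $f$ sends
it into $B(x_{i+1},r_*)$, and $\|Df\|\le1/\sigma_i$ on it.
\item If $p<k$, there is an inverse branch
$g_i\colon B(x_i,\sigma_i)\to B(x_{i-1},r_*)$ of $f$ with
$\|Dg_i\|\le1/\sigma_i$. It satisfies $g_i(f(y))=y$ whenever
$y\in B(x_{i-1},\sigma_{i-1})$ and $f(y)\in B(x_i,\sigma_i)$.
\end{enumerate}

Fix $\tau\in[0,1)$, with $\tau=0$ if $p=k$. For $j\ge0$, we write
$$
 m=m_j:=\lfloor\tau j\rfloor,\qquad n=n_j:=j-m_j,\qquad
 W_j:=\{-m,\dots,n\}.
$$
Thus $W_{j+1}$ is obtained from $W_j$ by adding one endpoint. Let
$\Gamma_j$ be the manifold of orbit segments $y=(y_i)_{i\in W_j}$ in
$X\setminus Y$, and let $\pi_i(y):=y_i$. The map $\pi_{-m}$ identifies
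$\Gamma_j$ with a Zariski open subset of $X$. On $\Gamma_j$, set
$$
 \varpi_j:=\sum_{i=-m}^n\pi_i^*\omega,\qquad
 \varpi_j^+:=\sum_{i=0}^n\pi_i^*\omega,\qquad
 \varpi_j^-:=\sum_{i=-m}^0\pi_i^*\omega .
$$
Fix $\eps>0$, take $\kappa$ from Lemma \ref{lem:extension}, and put
$R_i(\hat x):=\sigma_i(\hat x)^\kappa$. We define
$$
 V_j^\pm(\hat x):=\{y\in\Gamma_j:\dist(y_i,x_i)<R_i(\hat x)
 \text{ for all }i\in W_j\text{ with }\pm i\ge0\}.
$$
The map $\pi_0$ is injective on $V_j^-(\hat x)$. This is clear if
$m=0$, and follows from (B2) otherwise.

\begin{lemma}\label{lem:localization}
For all $\hat x\in\widehat X$ and $j\ge0$, there are smooth closed
semi-positive $(1,1)$-forms $\alpha^\pm$ on $X$, cohomologous to
$\omega$, such that $\varpi_j^\pm\le e^{\eps j}\pi_0^*\alpha^\pm$ on
$V_j^\pm(\hat x)$.
\end{lemma}

\begin{proof}
We construct semi-positive forms $\alpha_i=\omega+\ddc\phi_i$, with
$\phi_i$ smooth and $-M\le\phi_i\le0$, by descending induction from
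$\phi_n:=0$. On $B(x_{i+1},r_*)$, the form $\alpha_{i+1}$ has a
potential with values in $[0,M+1]$. By (B1), we can compose this
potential with $f$ on $B(x_i,\sigma_i)$. Lemma \ref{lem:extension}
then gives $\phi_i$ such that
$$
 \alpha_i=\omega+e^{-\eps}f^*\alpha_{i+1}\qquad\text{on }B(x_i,R_i).
$$
Hence $\pi_0^*\alpha_0=\sum_{i=0}^ne^{-\eps i}\pi_i^*\omega$ on
$V_j^+(\hat x)$, and we take $\alpha^+:=\alpha_0$. For $\alpha^-$, we
start from $\alpha_{-m}:=\omega$. Using (B2) in the same way, we get
$\alpha_i=\omega+e^{-\eps}g_i^*\alpha_{i-1}$ on $B(x_i,R_i)$ for
$-m<i\le0$. We conclude because $y_{i-1}=g_i(y_i)$ on $V_j^-(\hat x)$.
\end{proof}

\subsection{Entropy estimates}
Let $\mu$ be as in Theorem \ref{thm:main}. Its lift $\hat\mu$ to
$\widehat X$ is ergodic and has entropy $h<\infty$. For $\rho>0$, set
$$
 U_j(\hat x):=\{y\in\Gamma_j:\dist(y_i,x_i)<\rho R_i(\hat x)
 \text{ for all }i\in W_j\}.
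$$
Terms involving $L^-$ are omitted when $p=k$. Parts (ii) and (iii)
below follow arguments of Brin--Katok \cite{BK83} and Ma\~n\'e
\cite{Man81}.

\begin{lemma}\label{lem:good}
For each $0<\theta<1$, there are $0<\rho\le1/4$, a constant $C$ and a
Borel set $\widehat E\subset\widehat X$ with
$\hat\mu(\widehat E)>1-\theta$ such that the following hold for all
$j\ge0$, where $\mathcal U_j:=\bigcup_{\hat x\in\widehat E}U_j(\hat x)$.
\begin{enumerate}
\item $R_i(\hat x)\ge C^{-1}e^{-\eps j}$ for all $\hat x\in\widehat E$
and $i\in W_j$.
\item $\hat\mu\{\hat x\in\widehat E:\dist(x_i,y_i)<\rho
\text{ for all }i\in W_j\}\le Ce^{-(h-\eps)j}$ for all $y\in\Gamma_j$.
\item $\mathcal U_j$ can be covered by at most $Ce^{(h+\eps)n}$ sets
$V_j^+(\hat x)$, and also by at most $Ce^{(h+\eps)m}$ sets
$V_j^-(\hat x)$.
\item $\varpi_j^k\le Ce^{2L^+n+2L^-m+3\eps j}\,\pi_0^*\omega^k$ on
$\mathcal U_j$.
\end{enumerate}
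\end{lemma}

\begin{proof}
We use finitely many bounds which hold for almost every $\hat x$ and
all $j$, with a constant depending on $\hat x$. We take for
$\widehat E$ a set on which these constants are bounded. By
\eqref{eq:adapted}, the function $\log\sigma_0$ is integrable. Hence
$\max_{i\in W_j}|\log\sigma_i|=o(j)$ almost everywhere, which gives (i).

For (ii), choose a finite partition $\mathcal P$ of $X$ with
$\mu(\partial\mathcal P)=0$ and $h_\mu(f,\mathcal P)>h-\eps/2$. Let
$\mathcal N$ be the $2\rho$-neighbourhood of $\partial\mathcal P$,
with $\rho$ so small that $\mu(\mathcal N)\log\#\mathcal P<\eps/2$.
The Shannon--McMillan--Breiman theorem holds along the increasing
intervals $W_j$; see \cite[Theorem 1.3]{Lin01}. So each
$\mathcal P$-cylinder over $W_j$ that meets $\widehat E$ has measure
at most $Ce^{-(h-\eps/2)j}$. Fix $\hat x$ in the set to be estimated.
The $\mathcal P$-name of any other point of this set can differ from
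that of $\hat x$ only at the times $i\in W_j$ with $x_i\in\mathcal N$.
By Birkhoff's theorem, this leaves at most $Ce^{\eps j/2}$ names.

For (iii), partition $X$ into $O(4^{kl})$ sets of diameter less than
$2^{-l-2}$, and subdivide $\{2^{-l-1}<R_0\le2^{-l}\}$ according to the
position of $x_0$. Doing so for all $l\ge0$ gives a countable
partition $\mathcal Q$ of $\widehat X$. It has finite entropy because
$\log R_0$ is integrable \cite{Man81}. By the
Shannon--McMillan--Breiman theorem for such partitions \cite{Chu61},
each $\mathcal Q$-cylinder over $\{0,\dots,n\}$ that meets
$\widehat E$ has measure at least $C^{-1}e^{-(h+\eps)n}$. So there are
at most $Ce^{(h+\eps)n}$ of them. If $\hat x,\hat x'$ lie in the same
cylinder, then $\dist(x_i,x_i')<R_i(\hat x)/2$ and
$R_i(\hat x')<2R_i(\hat x)$ for $0\le i\le n$. Since $\rho\le1/4$, we
get $U_j(\hat x')\subset V_j^+(\hat x)$. The argument for $V_j^-$ is
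the same.

For (iv), set
$\varphi_t:=\log\max_{0\le q\le k}\|\bigwedge^qDf^t\|\ge0$. This is a
subadditive cocycle, and $t^{-1}\int\varphi_t\,d\mu\to L^+$. Fix $l$
with $l^{-1}\int\varphi_l\,d\mu<L^++\eps$. Let $\psi(\hat x)$ be the
supremum of $\varphi_l(z)$ over the points $z$ with
$\dist(f^iz,x_i)<\rho R_i$ for $0\le i\le l$. By (B1), we have
$\psi\le k\sum_{0\le i<l}|\log\sigma_i|$. Moreover, $\psi(\hat x)$
decreases to $\varphi_l(x_0)$ as $\rho\to0$. So
$l^{-1}\int\psi\,d\hat\mu<L^++\eps$ for small $\rho$.

Take $y\in U_j(\hat x)$ and $0\le t\le t'\le n$. Cut $[t,t']$ into
blocks of length $l$ and two shorter end pieces, and average over the
$l$ possible offsets. This gives
$$
 \varphi_{t'-t}(y_t)\le\frac1l\sum_{t\le i<t'}\psi(\hat f^i\hat x)
 +2kl\max_{i\in W_j}|\log\sigma_i| .
$$
Let $0=t_0\le t_1\le\dots\le t_q\le n$, with $q\le k$. We have
$\bigwedge_{s=1}^q(f^{t_s})^*\omega
=(f^{t_1})^*\bigl(\omega\wedge(f^{t_2-t_1})^*(\omega\wedge\cdots)\bigr)$.
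By Birkhoff's theorem, the norm of this form at $y_0$ is at most
$$
 C\exp\Bigl(2\sum_{s=1}^q\varphi_{t_s-t_{s-1}}(y_{t_{s-1}})\Bigr)
 \le Ce^{2(L^++\eps)n+o(j)},
$$
uniformly in $y$ and in the $t_s$. The same argument applies to
negative times, using the branches $g_i$. The positive exponents of the
inverse cocycle have sum $L^-$, so the bound is then
$Ce^{2(L^-+\eps)m+o(j)}$. Finally, $\varpi_j^k$ is a sum of $(j+1)^k$
products of a form of each type.
\end{proof}

\section{A pointwise criterion}\label{sec:criterion}
Let $x\in X$. A \emph{tower at $x$} consists of open neighbourhoods
$D_0\supset D_1\supset\cdots$ of $x$ and holomorphic maps $z_j$ from
$D_j$ to the unit ball $\mathbb B_j$ of some $\C^{N_j}$, with
$z_j(x)=0$, such that each
$$
 \Phi_j:=(z_0,\dots,z_j)\colon D_j\to\mathbb B_0\times\dots\times\mathbb B_j
$$
is an embedding with closed image. We set $\Omega_j:=\ddc|\Phi_j|^2$.
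The sets $D_j$ need not be connected, nor shrink to $x$.

\begin{theorem}\label{thm:criterion}
Consider a tower at $x$ and positive numbers $A_j$ such that, for all
$j\ge0$,
$$
 \Omega_{j+1}^k\le A_j\Omega_j^k\ \text{ on }D_{j+1},\qquad
 A_{j+1}\le2A_j,\qquad\text{and}\qquad\sum_{i\ge0}A_i^{-1}\le\frac14 .
$$
Then, for every smooth real function $v$ on $X$ and every $N\ge0$,
\begin{equation}\label{eq:criterion}
 v(x)^2\le C\Bigl(A_N^{5k}\int_{D_N}v^2\,\Omega_N^k
 +\sum_{j\ge N}A_j^{5k}\int_{D_j}dv\wedge d^cv\wedge\Omega_j^{k-1}\Bigr),
\end{equation}
where $C$ depends only on $k$.
\end{theorem}

\begin{proof}
All constants in this proof depend only on $k$. We give $D_j$ the
metric induced by $\Phi_j$. Up to constant factors, its volume form is
$\Omega_j^k$, and $|\nabla v|^2\Omega_j^k$ equals
$dv\wedge d^cv\wedge\Omega_j^{k-1}$.

\smallskip
\noindent{\bf Step 1. A uniform Sobolev inequality.}
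A complex submanifold of a Euclidean space has zero mean curvature.
The Michael--Simon inequality \cite{MS73} therefore gives
$\|g\|_{L^{2k/(2k-1)}}\le C\|\nabla g\|_{L^1}$ for compactly supported
Lipschitz functions $g$ on $D_j$. Its constant does not depend on the
dimension of the ambient space. Taking $g=w^2$ and using H\"older's
inequality, we get
$\int w^2\le C\vol\{w\ne0\}^{1/(2k)}\int|w||\nabla w|$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sobolev}
 \int_{D_j}w^2\le C\vol\{w\ne0\}^{1/k}\int_{D_j}|\nabla w|^2
\end{equation}
for every compactly supported Lipschitz function $w$ on $D_j$.

\smallskip
\noindent{\bf Step 2. A superlinear recursion.}
Put $\|\Phi_j\|:=\max_{i\le j}|z_i|$, which is $1$-Lipschitz on $D_j$.
For $j\ge N$, define
$$
 t_j:=\sum_{N\le i<j}A_i^{-1}\le\frac14,\qquad
 \rho_j:=\frac34-t_j\ge\frac12,
$$
and
$$
 P_j:=\int_{\{\|\Phi_j\|<\rho_j\}}(v-t_j)_+^2\,\Omega_j^k,\qquad
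 e_j:=\int_{D_j}dv\wedge d^cv\wedge\Omega_j^{k-1}.
$$
Let $\chi:=\min\{1,A_j(\rho_j-\|\Phi_j\|)_+\}$ and
$w:=\chi\cdot(v-t_{j+1})_+$. Since $\Phi_j$ has closed image, $w$ has
compact support in $D_j$. Where $w\ne0$, we have $\|\Phi_j\|<\rho_j$
and $v-t_j>A_j^{-1}$. Therefore
$$
 \vol\{w\ne0\}\le CA_j^2P_j
 \qquad\text{and}\qquad
 \int_{D_j}|\nabla w|^2\le C(e_j+A_j^2P_j).
$$
On $\{\|\Phi_{j+1}\|<\rho_{j+1}\}$ we have $\chi=1$. Hence
\eqref{eq:sobolev} yields
\begin{equation}\label{eq:recursion}
 P_{j+1}\le A_j\int_{D_j}w^2\,\Omega_j^k
 \le C_2A_j^5P_j^{1/k}(P_j+e_j).
\end{equation}

\smallskip
\noindent{\bf Step 3. Conclusion.}
Choose $c_1>0$ with $2C_2c_1^{1/k}\le2^{-5k}$. Suppose that the
bracket in \eqref{eq:criterion} is at most $c_1$. It is enough to show
that $v(x)\le1$, since we can apply this to real multiples of $v$.

We have $P_N\le c_1A_N^{-5k}$, and $e_j\le c_1A_j^{-5k}$ for $j\ge N$.
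If $P_j\le c_1A_j^{-5k}$, then \eqref{eq:recursion} gives
$$
 P_{j+1}\le2C_2c_1^{1/k}\,c_1A_j^{-5k}\le c_1A_{j+1}^{-5k}.
$$
By induction, $P_j\to0$. Assume that $v(x)>1$. Since $z_0$ is an
embedding, there is $0<s<1/2$ such that $v>1$ on $\{|z_0|<s\}$. This
set contains $\{|\Phi_j|<s\}$ for every $j$. The image of the latter
under $\Phi_j$ is a closed $k$-dimensional analytic subset of a
Euclidean ball of radius $s$, passing through the centre. By Lelong's
inequality, its volume is at least $C^{-1}s^{2k}$. Thus
$P_j\ge C^{-1}s^{2k}$ for all $j\ge N$, a contradiction.
\end{proof}

\section{Applications of the pointwise criterion}\label{sec:applications}

\subsection{Measures of large entropy}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $a^+:=h-\log d_{p-1}>0$. If $p<k$, set $a^-:=h-\log d_{p+1}>0$ and
$\tau:=a^+/(a^++a^-)$. If $p=k$, set $\tau:=0$. Define
$$
 a:=(1-\tau)a^+,\qquad
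 b:=(1-\tau)(2L^+-h)+\tau(2L^-+\log d_k-h).
$$
When $p<k$, we also have $a=\tau a^-$. So the right-hand side of
\eqref{eq:beta} is $1+b/a$ in all cases.

Fix a small $\eps>0$ and apply Lemma \ref{lem:good} with $\theta/2$ in
place of $\theta$. Let $\nu$ be the image of $\one_{\widehat E}\hat\mu$
under $\hat x\mapsto x_0$. We will prove that, for all test pairs
$(v,T)$ and all $N\ge0$,
\begin{equation}\label{eq:goal}
 \int v^2\,d\nu\le
 C\bigl(e^{(b+c\eps)N}\|v\|_2^2+e^{-(a-c\eps)N}\|T\|\bigr).
\end{equation}

\smallskip
\noindent{\bf Step 1. The tower associated with an orbit.}
Fix $\hat x\in\widehat E$ and write $r_i:=\rho R_i(\hat x)$. Consider
the segments $y\in\Gamma_j$ with $|\zeta_{x_i}(y_i)|<r_i$ for all
$i\in W_j$. They form an open subset of $U_j(\hat x)$, which $\pi_0$
maps biholomorphically onto a neighbourhood $D_j$ of $x_0$. We
identify these two sets. The maps $\zeta_{x_i}(y_i)/r_i$, listed in the
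order in which the indices $i$ enter the intervals $W_j$, define a
tower at $x_0$. Indeed, the first of them is a chart. Moreover, by
(B1), the image of $\Phi_j$ is cut out in the product of unit balls by
the equations $f(y_i)=y_{i+1}$, so it is closed.

By Lemma \ref{lem:good}(i) and the derivative bounds in (B1) and (B2),
we have
$$
 \Omega_j\le Ce^{2\eps j}\varpi_j\ \text{ on }D_j
 \qquad\text{and}\qquad
 \Omega_{j+1}\le Ce^{4\eps j}\Omega_j\ \text{ on }D_{j+1}.
$$
If $e^{4k\eps}\le2$, Theorem \ref{thm:criterion} thus applies with
$A_j:=Ce^{4k\eps j}$, for a large $C$ independent of $\hat x$. It gives
$$
 v(x_0)^2\le Ce^{c\eps N}\int_{U_N(\hat x)}(v\circ\pi_0)^2\varpi_N^k
 +C\sum_{j\ge N}e^{c\eps j}\int_{U_j(\hat x)}\pi_0^*T\wedge\varpi_j^{k-1}.
$$
We integrate over $\widehat E$. By Fubini's theorem and Lemma
\ref{lem:good}(ii),
\begin{equation}\label{eq:integrated}
 \int v^2\,d\nu\le
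 Ce^{(c\eps-h)N}\int_{\mathcal U_N}(v\circ\pi_0)^2\varpi_N^k
 +C\sum_{j\ge N}e^{(c\eps-h)j}
 \int_{\mathcal U_j}\pi_0^*T\wedge\varpi_j^{k-1}.
\end{equation}

\smallskip
\noindent{\bf Step 2. The first term.}
The map $\pi_0\colon\Gamma_N\to X$ has degree $d_k^{m_N}$. By Lemma
\ref{lem:good}(iv), the first term on the right of
\eqref{eq:integrated} is at most
$$
 Ce^{(c\eps-h)N}e^{2L^+n_N+2L^-m_N}d_k^{m_N}\|v\|_2^2
 \le Ce^{(b+c\eps)N}\|v\|_2^2 .
$$

\smallskip
\noindent{\bf Step 3. The energy terms.}
Since $\varpi_j\le\varpi_j^++\varpi_j^-$, it is enough to bound the
integrals over $\mathcal U_j$ of the forms
$$
 \Theta_q:=\pi_0^*T\wedge(\varpi_j^+)^q\wedge(\varpi_j^-)^{k-1-q},
 \qquad0\le q\le k-1 .
$$

\smallskip
\noindent\emph{Step 3.1. The case $q\le p-1$.}
We freeze the past. By Lemma \ref{lem:localization} and the
injectivity of $\pi_0$ on $V_j^-(\hat x)$,
$$
 \int_{V_j^-(\hat x)}\Theta_q
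 \le e^{k\eps j}\int_XT\wedge(\alpha^-)^{k-1-q}\wedge\omega_n^q .
$$
Expand $\omega_n^q$ and apply Lemma \ref{lem:mixed}, with
$t_1=\dots=t_{k-q}=0$ and $\|\alpha^-\|=1$. Only degrees of index at
most $q$ occur, with total exponent at most $n$. So the right-hand
side is at most $Ce^{c\eps j}d_{p-1}^n\|T\|$. By Lemma
\ref{lem:good}(iii),
$$
 e^{-hj}\int_{\mathcal U_j}\Theta_q
 \le Ce^{c\eps j}e^{-hj}e^{hm}d_{p-1}^n\|T\|
 =Ce^{c\eps j}e^{-a^+n}\|T\| .
$$

\smallskip
\noindent\emph{Step 3.2. The case $q\ge p$.}
This case occurs only if $p<k$. We now freeze the future. In the
coordinate $y_{-m}$, Lemma \ref{lem:localization} gives
$$
 \int_{V_j^+(\hat x)}\Theta_q
 \le e^{k\eps j}\int_X\omega_m^{k-1-q}\wedge
 (f^m)^*\bigl(T\wedge(\alpha^+)^q\bigr).
$$
Apply Lemma \ref{lem:mixed} with $t_{k-q}=\dots=t_k=m$. Only degrees
of index at least $q+1$ occur, with total exponent $m$. So the
right-hand side is at most $Ce^{c\eps j}d_{p+1}^m\|T\|$. By Lemma
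\ref{lem:good}(iii),
$$
 e^{-hj}\int_{\mathcal U_j}\Theta_q
 \le Ce^{c\eps j}e^{-hj}e^{hn}d_{p+1}^m\|T\|
 =Ce^{c\eps j}e^{-a^-m}\|T\| .
$$

By the choice of $\tau$, both bounds are at most
$Ce^{-(a-c\eps)j}\|T\|$. For small $\eps$, summing over $j\ge N$ in
\eqref{eq:integrated} proves \eqref{eq:goal}.

\smallskip
\noindent{\bf Step 4. H\"older regularity.}
Taking $(v,T)=(1,0)$ and $N\to\infty$ in \eqref{eq:goal} shows that
$b+c\eps\ge0$. As $\eps$ is arbitrary, we have $b\ge0$, and hence
$0<\beta_\mu=a/(a+b)\le1$. Given $\beta<\beta_\mu$, choose $\eps$ with
$\beta<(a-c\eps)/(a+b)$. By Lemma \ref{lem:test}(ii), the measure
$\nu$ integrates all quasi-plurisubharmonic functions and satisfies
\eqref{eq:holder}.

We pass to a restriction of $\mu$ as in \cite{BH26}. Write $\nu=g\mu$,
with $0\le g\le1$ and $\int(1-g)\,d\mu<\theta/2$. Then
$\mu\{g<1/2\}<\theta$, so there is a compact set
$E\subset\{g\ge1/2\}$ with $\mu(E)>1-\theta$. Since
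$\one_E\mu\le2\nu$, the theorem follows.
\end{proof}

\subsection{Bowen entropy}
The following statement is proved in \cite[Proposition 4.2]{BH26} for
measures carried by a uniformly expanding set.

\begin{proposition}\label{prop:frostman}
Let $f$ be holomorphic with $d_k>d_{k-1}$, and let $\eta$ be a finite
positive measure, not necessarily invariant. Suppose that there are
$r>0$ and $s>\log d_{k-1}$ such that $\eta(B_n(y,r))\le Ce^{-sn}$ for
all $y\in X$ and $n\ge0$. Then $\eta$ integrates all
quasi-plurisubharmonic functions and satisfies \eqref{eq:holder} for
some $\beta>0$.
\end{proposition}

\begin{proof}
We may assume that $r<1$. For every $x\in X$, the maps
$z_n:=r^{-1}\zeta_{f^nx}\circ f^n$ define a tower at $x$ with
$D_n\subset B_n(x,r)$. Uniformly in $x$ and $n$, we have
$\Omega_n\le C\omega_n$ and $\Omega_{n+1}\le C\Omega_n$. Apply Theorem
\ref{thm:criterion} with $A_n:=C(n+3)^2$, enlarge $D_n$ to $B_n(x,r)$,
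and integrate against $\eta$. For every test pair, we get
$$
 \int v^2\,d\eta\le C(N+3)^{10k}e^{-sN}\int_Xv^2\omega_N^k
 +C\sum_{n\ge N}(n+3)^{10k}e^{-sn}\int_XT\wedge\omega_n^{k-1}.
$$
We have $\omega_N\le C^N\omega$, and Lemma \ref{lem:mixed} bounds the
last integral by $Ce^{\eps n}d_{k-1}^n\|T\|$ for any $\eps>0$. So
Lemma \ref{lem:test}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bowen}]
We may assume that $P=\{u=-\infty\}$ with $u\in\PSH(X,\omega)$, so
that $P$ is Borel. Suppose that $h_{\mathrm B}(f,P)>s>\log d_{k-1}$.
By the variational principle of Feng and Huang
\cite[Theorem 1.2]{FH12}, there is a probability measure $\nu$ carried
by $P$ such that
$$
 \int\lim_{r\to0}\liminf_{n\to\infty}
 \Bigl(-\frac1n\log\nu(B_n(x,r))\Bigr)d\nu(x)>s .
$$
Hence there are $r,C>0$ and a set $E$ with $\nu(E)>0$ such that
$\nu(B_n(x,2r))\le Ce^{-sn}$ for all $x\in E$ and $n\ge0$. Proposition
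\ref{prop:frostman} applies to $\one_E\nu$. Thus $u$ is integrable for
a non-zero measure carried by its pole set, which is impossible.
\end{proof}

\subsection{Optimality}\label{subsec:sharp}
\begin{proof}[Proof of Proposition \ref{prop:sharp}]
All exponents of $\mu$ are positive, and $h=k\log d$. Fix $\eps>0$. By
the distortion estimates of \cite[Theorem 1.4]{BDM08}, there are a
small $r>0$ and a set $\widehat A$ of orbits, with
$\hat\mu(\widehat A)>1-\mu(E)/2$, with the following property. For
$\hat y\in\widehat A$ and $n\ge1$, the inverse branch of $f^n$ sending
$y_0$ to $y_{-n}$ is defined on $B(y_0,r)$, and its real Jacobian is
at most $Ce^{-(2L^+-\eps)n}$.

Cover $\PP^k$ by $J$ balls of radius $r/4$. For each $n$, one of them,
say $B$, is such that the orbits $\hat x$ with $x_0\in E$,
$\hat f^n\hat x\in\widehat A$ and $x_n\in B$ have measure at least
$\mu(E)/(2J)$. Restrict the corresponding inverse branches of $f^n$ to
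the concentric ball $3B$. We obtain at most $d^{kn}$ distinct
branches, with disjoint images.

Let $0\le\chi\le1$ be a cut-off function supported in $2B$ and equal
to $1$ on $B$, with $\ddc\chi\ge-C_3\omega$. Let $w_n$ be equal to
$\chi\circ f^n$ on the images of these branches and to $0$ elsewhere.
It is smooth, and $\ddc w_n\ge-C_3(f^n)^*\omega$. Write
$d^{-n}(f^n)^*\omega=\omega+\ddc u_n$. Then $u_n$ and
$u_n':=u_n+C_3^{-1}d^{-n}w_n$ belong to $\PSH(\PP^k,\omega)$, and
$$
 \int_E|u_n-u_n'|\,d\mu\ge C^{-1}d^{-n},\qquad
 \|u_n-u_n'\|_1\le Cd^{-n}\min\bigl\{1,\ d^{kn}e^{-(2L^+-\eps)n}\bigr\}.
$$
Letting $n\to\infty$ in \eqref{eq:holder} gives
$\beta\,(2L^+-\eps-(k-1)\log d)\le\log d$. It remains to let
$\eps\to0$.
\end{proof}

The inequality $h>\log\Lambda$ cannot be relaxed to $h\ge\log\Lambda$.
For $p=k$, take $f=[z_0^d:\dots:z_k^d]$ and the equilibrium measure of
its restriction to a coordinate hyperplane. For $p<k$, let $g$ be the
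automorphism of $S:=(\C/\Z[i])^2$ given by the matrix
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with
largest eigenvalue $\lambda$. The product map $g\times\dots\times g$
on $S^l$ has degrees $d_q=\lambda^{2\min\{q,2l-q\}}$. The Haar measure
of the analytic subset $S^{l-1}\times\{0\}$ is ergodic, with entropy
$2(l-1)\log\lambda=\log\Lambda$.

\section{Measures without the integrability condition}\label{sec:mero}
In this section, $p=k$ and $\mu$ is any ergodic invariant probability
measure of entropy $h>\log d_{k-1}$. We write $x_i:=f^i(x)$. For all
$\eps,\theta>0$, there are an arbitrarily small $r>0$ and a set
$E\subset\bigcap_nX_n$ with $\mu(E)>1-\theta$ such that, for all
$n\ge0$ and $y\in X_n$,
\begin{equation}\label{eq:katok}
 \mu(E\cap B_n(y,4r))\le Ce^{-(h-\eps)n},\qquad
 E\text{ is covered by }Ce^{(h+\eps)n}\text{ balls }B_n(\cdot,r).
\end{equation}
Indeed, the proof of Lemma \ref{lem:good}(ii) does not use
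\eqref{eq:adapted}. The covering comes from the
Shannon--McMillan--Breiman theorem for a finite partition of diameter
less than $r$.

We first show that typical orbits cannot approach an analytic set at a
doubly exponential speed.

\begin{lemma}\label{lem:slow}
Let $Z\supset I$ be a non-empty proper analytic subset of $X$, and set
$\ell:=1+\log^+(1/\dist(\cdot,Z))$. Then $\mu(Z)=0$, and
$\log\ell(x_n)=o(n)$ for $\mu$-almost every $x$.
\end{lemma}

\begin{proof}
Fix $\lambda$ with $d_{k-1}<\lambda<e^h$.

\smallskip
\noindent{\bf Step 1. Orbits starting on an analytic set.}
Let $Z'$ be an irreducible analytic set of dimension $q<k$. Bounding
the current $[Z']$ by a limit of smooth forms, as in the proof of
Lemma \ref{lem:mixed}, and then applying that lemma, we get
$$
 \int_{Z'\cap X_n}\omega_n^q\le C\int_X\omega^{k-q}\wedge\omega_n^q
 \le C\lambda^n .
$$
Up to a constant, the left-hand side is the volume of the closure in
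$X^{n+1}$ of the set of orbit segments starting in $Z'\cap X_n$. As in
\cite{Gro03}, Lelong's inequality shows that this set contains at most
$C\lambda^n$ segments that are $r$-separated. So, for every proper
analytic set $Z'$, the set $Z'\cap X_n$ is covered by $C\lambda^n$
balls $B_n(\cdot,r)$, where $C$ depends on $r$ and $Z'$. By
\eqref{eq:katok}, it follows that $\mu(Z)=0$.

\smallskip
\noindent{\bf Step 2. Shadowing.}
Let $\pi\colon\widetilde X\to X$ be a resolution such that
$\tilde f:=f\circ\pi$ is holomorphic. Then $Z':=\tilde f(\pi^{-1}(Z))$
is a proper analytic subset of $X$. By \L ojasiewicz's inequality,
there is $C_4$ such that, for $x\notin Z$,
$$
 \dist(f(x),Z')\le C_4e^{-\ell(x)/C_4}
 \qquad\text{and}\qquad
 \|Df\|\le e^{C_4\ell(x)}\ \text{ on }B(x,e^{-\ell(x)}).
$$
Follow the orbit of a point of $Z'$ closest to $x_1$. By induction on
time, we find $K\ge1$, independent of $r$, such that for all $t\ge1$
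and all $L$ large enough in terms of $r$,
\begin{equation}\label{eq:shadow}
 \ell(x)>L+K\sum_{i=1}^t\ell(x_i)
 \quad\Longrightarrow\quad
 x_1\in B_{t-1}(y,r)\text{ for some }y\in Z'\cap X_{t-1}.
\end{equation}

\smallskip
\noindent{\bf Step 3. Counting orbits with a deep return.}
Fix $0<\gamma<1$ and $\eps>0$ with $4\eps<\gamma(h-\log\lambda)$, and
take $r$ and $E$ as in \eqref{eq:katok}. Let $\eps'>0$ be small.
Choose $L$ as in Step 2, with $\mu\{\ell>L\}<\eps'$. After removing a
small set from $E$, we may assume that for all large $n$ and all
$x\in E$, at most $2\eps'n$ times $i\le2n$ satisfy $\ell(x_i)>L$. Put
$m:=\lfloor\gamma n\rfloor$ and
$$
 E_n:=\{x\in E:\ell(x_n)>L(K+1)^m\}.
$$

Take $x\in E_n$ and arrange $\ell(x_n),\dots,\ell(x_{n+m})$ in
increasing order, $b_0\le\dots\le b_m$. As long as the inequalities
$b_q\le L+K\sum_{i<q}b_i$ hold, induction gives $b_q\le L(K+1)^q$. So
there is a first index $q$ for which the inequality fails. Call
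\emph{deep} the times corresponding to $b_q,\dots,b_m$. The time $n$
is deep, and there are at most $2\eps'n$ deep times.

Each maximal run of $t$ consecutive times in $[n,n+m]$ that are not
deep is preceded by a deep time, at which \eqref{eq:shadow} applies.
By Step 1, the corresponding piece of orbit lies in one of
$C\lambda^t$ Bowen balls of radius $2r$. At a deep time, the orbit
lies in one of $C$ balls of radius $r$. Hence $E_n$ is covered by at
most
$$
 Ce^{(h+\eps)n}\lambda^m\sum_{q\le2\eps'n}\binom{m+1}{q}C^{2q}
$$
sets, in each of which any two orbits stay $4r$-close up to time
$n+m$. The constant inside the sum does not depend on $\eps'$, so the
sum is $O(e^{\eps n})$ if $\eps'$ is small. By \eqref{eq:katok},
$$
 \mu(E_n)\le Ce^{4\eps n}e^{-(h-\log\lambda)m},
$$
which is summable. By the Borel--Cantelli lemma,
$\limsup_nn^{-1}\log\ell(x_n)\le\gamma\log(K+1)$ almost everywhere on
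$E$. Since $\theta$ and $\gamma$ are arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mero}]
The derivative of $f$ along a typical orbit may be too large for the
towers of Section \ref{sec:applications}. We insert intermediate
levels, and bound their number by Lemma \ref{lem:slow}. By Corollary
\ref{cor:auto}, we may assume that $I\ne\varnothing$.

\smallskip
\noindent{\bf Step 1. Auxiliary forms.}
By Hironaka's Chow lemma \cite{Hir75}, the map $f$ becomes holomorphic
on the blow-up of a non-zero coherent ideal sheaf $\mathcal J$. Let
$Z\supset I$ be the zero set of $\mathcal J$. Cover $X$ by finitely
many open sets $V$ such that, near $\overline V$, the ideal
$\mathcal J$ is generated by the components of a holomorphic map $H$
with $|H|\le1$. Over $V$, the blow-up is the closure of the graph of
the projectivization of $H$. Therefore
\begin{equation}\label{eq:blowup}
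 f^*\omega\le C(\omega+\ddc\log|H|^2)\le C(\omega+|H|^{-2}\ddc|H|^2)
 \qquad\text{on }V\setminus Z .
\end{equation}
Let $t$ be the affine coordinate of $\PP^1$. Principalize the ideal
$(\mathcal J,t)$ on $X\times\PP^1$ by blow-ups with smooth centres
over $\{t=0\}$, and fix a K\"ahler form on the resulting manifold. Its
restrictions to the fibres $X\times\{2^{-s}\}$, $s\ge0$, are
cohomologous K\"ahler forms $\alpha_s$ on $X$. Since the map $[t:H]$
becomes holomorphic, we have $\ddc\log(4^{-s}+|H|^2)\le C\alpha_s$ on
$V$, uniformly in $s$. In particular,
\begin{equation}\label{eq:scales}
 4^s\ddc|H|^2\le C\alpha_s\qquad\text{on }V\cap\{|H|\le3\cdot2^{-s}\}.
\end{equation}

\smallskip
\noindent{\bf Step 2. The tower.}
Fix small $\eps,\theta>0$. Take $r$ and $E$ as in \eqref{eq:katok},
with $r$ so small that each ball of radius $r$ lies in one of the sets
$V$. We may assume that the orbits of the points of $E$ avoid $Z$. For
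$x\in E$ and $i\ge0$, let $H_i$ be the map attached to a set
$V\supset B(x_i,r)$. Let $s_i\ge0$ be the least integer with
$2^{-s_i}\le|H_i(x_i)|$. \L ojasiewicz's inequality gives
$s_i\le C\ell(x_i)$. By Lemma \ref{lem:slow}, after removing a small
set from $E$, we have $s_i\le C_5e^{\eps i}$ for all $x\in E$ and
$i\ge0$.

For $i=0,1,2,\dots$ in turn, list the following functions of $y$:
$$
 r^{-1}\zeta_{x_i}(f^iy),\qquad\text{followed by}\qquad
 2^{s+1}\bigl(H_i(f^iy)-H_i(x_i)\bigr)\quad\text{for }s=0,\dots,s_i .
$$
We say that they have \emph{time} $i$, and denote the whole list by
$z_0,z_1,\dots$. Let $D_j$ be the set where $z_0,\dots,z_j$ are
defined and have norm less than $1$. Once all the conditions of time
$i$ are imposed, we have $|H_i(f^iy)|\ge2^{-s_i-1}$, so $f$ is
holomorphic at $f^iy$. It follows by induction that each $\Phi_j$ has
closed image, and we have a tower at $x$.

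We claim that $\Omega_{j+1}\le C\Omega_j$. When $z_{j+1}$ is of the
second kind, this holds because $H_i$ has bounded derivative if $s=0$,
and because $z_{j+1}=2z_j$ if $s>0$. When $z_{j+1}$ is of the first
kind, it follows from \eqref{eq:blowup} and the above lower bound for
$|H_i(f^iy)|$. So Theorem \ref{thm:criterion} applies with
$A_j:=C(j+3)^2$.

\smallskip
\noindent{\bf Step 3. Conclusion.}
Set $\gamma_n:=\omega+\sum_{s\le C_5e^{\eps n}}\alpha_s$. This form
does not depend on $x$, and $\|\gamma_n\|\le Ce^{\eps n}$. Suppose
that $z_j$ has time $n$. Then $j\le Ce^{2\eps n}$ and
$D_j\subset B_n(x,r)$. Since $|H_i(x_i)|\le2^{1-s_i}$, the condition
with indices $(i,s)$ forces $|H_i(f^iy)|\le3\cdot2^{-s}$. Hence
\eqref{eq:scales} gives $\Omega_j\le C\sum_{i\le n}(f^i)^*\gamma_n$ on
$D_j$. By \eqref{eq:criterion} with $N=0$, every test pair satisfies
$$
 v(x)^2\le C\|v\|_2^2+C\sum_{n\ge0}e^{c\eps n}
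 \int_{B_n(x,r)}T\wedge\Bigl(\sum_{i=0}^n(f^i)^*\gamma_n\Bigr)^{k-1}.
$$
We integrate over $E$, and use \eqref{eq:katok} and Lemma
\ref{lem:mixed}. This gives
$$
 \int_Ev^2\,d\mu\le C\|v\|_2^2
 +C\|T\|\sum_{n\ge0}e^{(c\eps-h)n}d_{k-1}^n .
$$
The series converges for small $\eps$. By Lemma \ref{lem:test}(i), the
measure $\one_E\mu$ does not charge pluripolar sets. Since $\mu(E)$
can be taken arbitrarily close to $1$, neither does $\mu$.
\end{proof}

\end{document}
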